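\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title[The Chow ring of $\Mcal_3\smallsetminus\Hcal_3$ via automorphisms]
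{The integral Chow ring of the stack of non-hyperelliptic curves of genus three,
via automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by hand, of the presentations found by Di Lorenzo, Fulghesu
and Vistoli for the integral Chow rings of the stack of non-hyperelliptic curves of
genus $3$ and of the stack of smooth plane quartics. We show that their list of
relations is complete by restricting to the automorphism groups of three curves.
In characteristic $7$, which their statement includes, one relation is missing,
and we determine it.
\end{abstract}

\maketitle

\section*{Introduction}

Intersection theory on moduli of curves goes back to Mumford \cite{Mum}, who worked
with rational coefficients. The equivariant theory of Totaro \cite{Tot} and of Edidin
and Graham \cite{EG} provides Chow rings with integral coefficients, whose torsion
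reflects the automorphisms of the curves. In genus two these rings were found by
Vistoli \cite{Vis} for $\Mcal_2$ and by Larson \cite{Lar} for $\ov{\Mcal}_2$.

In genus three, Di Lorenzo, Fulghesu and Vistoli \cite{DFV} gave a presentation for
the complement of the hyperelliptic locus $\Hcal_3$. Building on their constructions,
and with the help of computer algebra, Bishop \cite{Bis} has recently treated the whole
of $\Mcal_3$ over $\mathbb C$. The purpose of this paper is to give a short proof of
the result of \cite{DFV}, in the following form.

\begin{maintheorem}\label{mt1}
Let $k$ be a field with $\Char k\neq 2,3$, let $\lambda_1,\lambda_2,\lambda_3$ be the
Chern classes of the Hodge bundle, and set
\[
R:=\ZZ[\lambda_1,\lambda_2,\lambda_3]/
(9\lambda_1,\ 6(\lambda_1^2+4\lambda_2),\ \lambda_1\lambda_2-28\lambda_3,\
\lambda_1^3+28\lambda_3).
\]
\begin{enumerate}
\item If $\Char k\neq 7$, then $A^*(\Mcal_3\smallsetminus\Hcal_3)\simeq R$.
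\item If $\Char k=7$, then
$A^*(\Mcal_3\smallsetminus\Hcal_3)\simeq R/\bigl(4(\lambda_1^3+\lambda_3)^2\bigr)$.
The additional relation is not zero in $R$.
\end{enumerate}
\end{maintheorem}

In \cite{DFV} the answer is stated to be $R$ whenever $\Char k\neq 2,3$. Part (2) says
that \emph{this is false in characteristic $7$}. So we prove that statement in every case
in which it holds, and we correct it in the remaining one.

The same applies to the second main result of \cite{DFV}, which concerns the quotient
$\Xcal_4$ of the space of smooth plane quartics by $\GL_3$. Let $c_1,c_2,c_3$ be the Chern
classes of the standard representation, let $h$ be the hyperplane class, and put
\begin{align*}
\alpha_1&:=27h-36c_1,\\
\alpha_2&:=9h^2-6c_1h-24c_2,\\
\alpha_3&:=h^3-c_1h^2+c_2h-28c_3,\\
\delta&:=55h^3-220c_1h^2+(280c_1^2+40c_2)h+224c_3-96c_1^3-128c_1c_2.
\end{align*}
(In \cite{DFV} the classes $h$ and $\delta$ are called $h_4$ and $\delta_{\{1,3\}}$.)

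\begin{maintheorem}\label{mt2}
If $\Char k\neq 2,3,7$, then
\[
A^*(\Xcal_4)\simeq\ZZ[c_1,c_2,c_3,h]/(\alpha_1,\alpha_2,\alpha_3,\delta).
\]
If $\Char k=7$, the ideal of relations is the strictly larger ideal
$(\alpha_1,\alpha_2,\alpha_3,\delta,4\theta^2)$, where
$\theta:=(c_1-3u)^3+c_3-c_2u+c_1u^2-u^3$ and $u:=h-c_1$.
\end{maintheorem}

Generators and relations are easy to find. The $\alpha_i$ are due to Fulghesu and Vistoli
\cite{FV}, and $\delta$ is the relation that \cite{DFV} obtains from quartics containing a
line. The difficulty is to show that there are no others. In \cite{DFV} this is done by
accounting for all the cycles supported on the discriminant, which takes a stratification,
several Hilbert schemes, a blow-up of one of them, and localization computations by machine.

We look at smooth quartics instead. In suitable generators $\beta_i$ of degree $i$ one has
\[
R=\ZZ[\beta_1,\beta_2,\beta_3]/(9\beta_1,\,24\beta_2,\,28\beta_3,\,\beta_1\beta_2).
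\]
Any further relation would have to hold in the Chow ring of the classifying stack of every
group acting on a smooth quartic. Five abelian groups, acting on the curves
\[
x^4+y^4+z^4=0,\qquad x^3z+xy^3+z^4=0,\qquad x^3z+xy^3+yz^3=0,
\]
suffice to rule this out, and the verification takes half a page. The third curve is the
Klein quartic. It is singular in characteristic $7$, and this is the source of the exception.

Restriction to stabilizers is an old idea. It underlies Quillen's work on equivariant
cohomology \cite{Qui} and Rim\'anyi's method of restriction equations for Thom polynomials
(see \cite{FR}). Ekedahl and van der Geer \cite{EvdG} used finite groups of automorphisms to
bound the order of $\lambda_g$ from below, and test families serve to exclude relations in
\cite{Lar} and \cite{Bis}. What we add is the observation that a few stabilizers see the
\emph{entire} ring $R$, together with the analysis in characteristic $7$. No result of
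\cite{DFV} or \cite{FV} is used in the proofs.

\subsection*{Description of contents}
Section \ref{sec.stacks} describes the two stacks and compares them, and Section
\ref{sec.equivariant} lists the tools that we need. In Section \ref{sec.relations} we derive
the four relations. Section \ref{sec.automorphisms} contains the main step, Proposition
\ref{propos.complete}. Section \ref{sec.seven} is needed only in characteristic $7$. The two
Main Theorems are deduced in Section \ref{sec.final}.

\section{Stacks of smooth plane quartics}\label{sec.stacks}

\subsection{The stack $\Xcal_4$}
Throughout, $k$ is a field of characteristic $\neq2,3$, and $\PP(E)$ is the space of lines
in $E$. Let $E$ be the standard representation of $\GL_3$ and let $W_4:=\Sym^4E^\vee$ be the
space of quartic forms in $x,y,z$. Let $\Delta\subset W_4$ be the cone of singular forms,
including $0$, and put $U:=W_4\smallsetminus\Delta$. By definition
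\[
\Xcal_4=[(\PP(W_4)\smallsetminus\PP(\Delta))/\GL_3]=[U/G],\qquad G:=\GL_3\times\Gm,
\]
where $(A,\tau)\cdot f=\tau\, f\circ A^{-1}$. An object of $\Xcal_4$ is therefore a triple
$(E,L,f)$, made of a vector bundle $E$ of rank $3$, a line bundle $L$, and a section $f$ of
$\Sym^4E^\vee\otimes L$ that defines a smooth curve in each fiber of $\PP(E)$. For the
universal triple, $L$ comes from $\Ocal_{\PP(W_4)}(1)$, so that $c_i=c_i(E)$ and $h=c_1(L)$.

\subsection{Canonical curves}
From now on $\GL_3$ acts on $W_4$ by
\begin{equation}\label{eq.action}
A\cdot f=\det(A)\, f\circ A^{-1}.
\end{equation}
The quotient $\Ycal:=[U/\GL_3]$ parametrizes the triples with $L=\det E$. The following
description is standard.

\begin{propos}[{see \cite[Prop.~3.1.3]{DL}}]\label{propos.canonical}
Sending $(E,\det E,f)$ to the curve $\{f=0\}\subset\PP(E)$ gives an isomorphism
$\Ycal\simeq\Mcal_3\smallsetminus\Hcal_3$. The Hodge bundle corresponds to $E^\vee$.
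\end{propos}

Indeed, for any triple the adjunction formula identifies the relative canonical bundle
$\omega$ of the curve with $\Ocal(1)\otimes L\otimes\det E^\vee$. If $L=\det E$, the curve is
thus canonically embedded and has Hodge bundle $E^\vee$. Conversely, the canonical embedding
of a family of non-hyperelliptic curves of genus $3$ gives a triple together with an
isomorphism $\omega\simeq\Ocal(1)$, which amounts to an isomorphism $L\simeq\det E$.

\begin{lemma}\label{lemma.product}
The automorphism $\phi(A,\tau):=(\tau A,\tau^4\det A)$ of $G$ induces an isomorphism
\[
\Ycal\times B\Gm\simeq\Xcal_4,\qquad
\bigl((E,\det E,f),M\bigr)\longmapsto(E\otimes M,\ \det E\otimes M^{\otimes4},\ f).
\]
\end{lemma}

\begin{proof}
The homomorphism $\phi$ is invertible, because $\tau=\tau^4\det A/\det(\tau A)$. The element
$\phi(A,\tau)$ acts on $U$ by \eqref{eq.action}, independently of $\tau$.
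\end{proof}

\section{Equivariant intersection theory and stabilizers}\label{sec.equivariant}

We use the Chow rings of smooth quotient stacks, with their pullbacks and Chern classes, as
constructed in \cite{EG,Tot}, and we write $A^*_H:=A^*(BH)$. The following facts are basic.
\begin{enumerate}
\item We have $A^*_{\GL_3}=\ZZ[c_1,c_2,c_3]$. For a smooth quotient stack $\Zcal$ we have
$A^*(\Zcal\times B\Gm)=A^*(\Zcal)[u]$, where $u$ is the first Chern class of the universal line
bundle. In particular $A^*_G=\ZZ[c_1,c_2,c_3,h]$.
\item If $V$ is a representation of $H$, then $A^*_H(V)=A^*_H$. If $Z\subset V$ is closed and
invariant, the sequence $A^H_*(Z)\to A^*_H\to A^*_H(V\smallsetminus Z)\to0$ is exact.
\item If $E$ has rank $3$ on $\Zcal$ and $\xi:=c_1(\Ocal_{\PP(E)}(1))$, then $A^*(\PP(E))$ is
free over $A^*(\Zcal)$ with basis $1,\xi,\xi^2$, and $\xi^3+c_1(E)\xi^2+c_2(E)\xi+c_3(E)=0$.
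\end{enumerate}
The stack $B\mu_n^r$ is the quotient of $(\mathbb A^1\smallsetminus0)^r$ by $\Gm^r$, each factor
acting with weight $n$. So (1) and (2) give, in any characteristic,
\[
A^*_{\mu_n^r}=\ZZ[t_1,\dots,t_r]/(nt_1,\dots,nt_r).
\]
For a subgroup $H\simeq\mu_n^r$ of $\GL_3$, the restriction $A^*_{\GL_3}\to A^*_H$ sends $c_i$ to
the $i$-th elementary symmetric function of the weights of $H$ on $E$.

\begin{defi}
By (2), the homomorphisms $A^*_G\to A^*(\Xcal_4)$ and $A^*_{\GL_3}\to A^*(\Ycal)$ are surjective.
We denote by $I\subset\ZZ[c_1,c_2,c_3]$ the kernel of the second one.
\end{defi}

The ideal $I$ is homogeneous, and it is zero in degree $0$. An element of $I$ remains a relation
after extending scalars to the algebraic closure $\ov k$.

\begin{lemma}\label{lemma.test}
If a subgroup $H\simeq\mu_n^r$ of $\GL_{3,\ov k}$ fixes a form $f\in U(\ov k)$, then $I$ restricts
to zero in $A^*_H$.
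\end{lemma}

\begin{proof}
The fixed point $f$ gives a factorization $BH\to\Ycal_{\ov k}\to B\GL_{3,\ov k}$.
\end{proof}

\section{Relations on $\Xcal_4$}\label{sec.relations}

In this Section we show that $\alpha_1$, $\alpha_2$, $\alpha_3$ and $\delta$ vanish on $\Xcal_4$,
and we simplify the resulting relations on $\Ycal$. The formulas are computed over $BG$, where we
have the universal pair $(E,L)$, and are then pulled back.

\subsection{Singular points}
The first computation is the one in \cite[Section 4]{FV}.

\begin{lemma}\label{lemma.alpha}
The classes $\alpha_1,\alpha_2,\alpha_3$ vanish in $A^*(\Xcal_4)$.
\end{lemma}

\begin{proof}
On $\PP(E)$ consider the bundle $\Fcal:=E^\vee\otimes L\otimes\Ocal(3)$. The cubic equation for
$\xi$ gives
\begin{equation}\label{eq.alpha}
c_3(\Fcal)=(h+3\xi)^3-c_1(h+3\xi)^2+c_2(h+3\xi)-c_3=\alpha_1\xi^2+\alpha_2\xi+\alpha_3.
\end{equation}
Over $\Xcal_4$ the partial derivatives of $f$ form a section of $\Fcal$. It vanishes nowhere, since
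by Euler's formula a common zero of the derivatives is a singular point of the curve. Hence
\eqref{eq.alpha} is zero over $\Xcal_4$, and so are its three coefficients.
\end{proof}

\subsection{Lines}

\begin{lemma}\label{lemma.delta}
The class $\delta$ vanishes in $A^*(\Xcal_4)$.
\end{lemma}

\begin{proof}
Let $\rho\colon\PP(E^\vee)\to BG$ be the bundle of lines in $\PP(E)$, and let $\Scal\subset E$ be
the tautological subbundle of rank $2$. A smooth quartic contains no line, so over $\Xcal_4$ the
form $f$ restricts to a nowhere vanishing section of $\Sym^4\Scal^\vee\otimes L$. It is therefore
enough to prove that
\begin{equation}\label{eq.delta}
\rho_*\,c_5(\Sym^4\Scal^\vee\otimes L)=\delta.
\end{equation}
Put $e:=c_1(\Scal)$ and $q:=c_2(\Scal)$. By the splitting principle the Chern class in
\eqref{eq.delta} is
\begin{multline*}
(h-2e)(h^2-4eh+16q)(h^2-4eh+3e^2+4q)\\
=h^5-10eh^4+(35e^2+20q)h^3-(50e^3+120eq)h^2\\
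+(24e^4+208e^2q+64q^2)h-(96e^3q+128eq^2).
\end{multline*}
With $\eta:=c_1(E/\Scal)$, the Whitney formula reads $c_1=e+\eta$, $c_2=q+e\eta$, $c_3=q\eta$. Hence
\[
e^2=q+c_1e-c_2,\qquad eq=c_1q-c_3,\qquad q^2=c_2q-c_3e.
\]
Starting from $\rho_*1=\rho_*e=0$ and $\rho_*q=1$, these identities give in turn
\[
\begin{array}{c|cccccccc}
 & e^2 & eq & e^3 & q^2 & e^2q & e^4 & eq^2 & e^3q\\ \hline
\rho_* & 1 & c_1 & 2c_1 & c_2 & c_1^2 & 3c_1^2-c_2 & c_1c_2-c_3 & c_1^3-c_3
\end{array}
\]
Substituting these values we obtain \eqref{eq.delta}.
\end{proof}

\subsection{The ideal generated by the relations}
For a pair $(E,L)$ on a smooth quotient stack, let $J(E,L)$ be the ideal of its Chow ring generated
by $\alpha_1,\alpha_2,\alpha_3,\delta$, evaluated at $c_i=c_i(E)$ and $h=c_1(L)$.

\begin{lemma}\label{lemma.twist}
For every line bundle $M$ we have $J(E\otimes M,L\otimes M^{\otimes4})=J(E,L)$.
\end{lemma}

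\begin{proof}
The twist changes neither $\PP(E)$ and $\PP(E^\vee)$, nor the bundles $\Fcal$ and
$\Sym^4\Scal^\vee\otimes L$ on them. So $\delta$ is unchanged, by \eqref{eq.delta}. By
\eqref{eq.alpha} the $\alpha_i$ are the coordinates of $c_3(\Fcal)$ in a basis of the free module
$A^*(\PP(E))$, and the ideal generated by the coordinates of an element does not depend on the basis.
\end{proof}

Set $J_0:=J(E,\det E)\subset\ZZ[c_1,c_2,c_3]$. Lemmas \ref{lemma.alpha} and \ref{lemma.delta} show
that $J_0\subset I$. We introduce new generators of the polynomial ring $\ZZ[c_1,c_2,c_3]$:
\[
\beta_1:=c_1,\qquad\beta_2:=c_1^2+c_2,\qquad\beta_3:=c_1^3+c_3.
\]

\begin{lemma}\label{lemma.monomial}
We have
\begin{align*}
J_0&=(9\beta_1,\ 24\beta_2,\ 28\beta_3,\ \beta_1\beta_2)\\
&=(9c_1,\ 6(c_1^2+4c_2),\ c_1c_2-28c_3,\ c_1^3+28c_3).
\end{align*}
Moreover $J_0$ contains $\beta_1\beta_3$ and $4\beta_2\beta_3$.
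\end{lemma}

\begin{proof}
Put $h=c_1$. Then $\alpha_1=-9\beta_1$, and modulo $9\beta_1$ we have
\begin{gather*}
\alpha_2=3c_1^2-24c_2\equiv-24\beta_2,\qquad
\alpha_3=c_1c_2-28c_3\equiv\beta_1\beta_2-28\beta_3,\\
\delta+8\alpha_3=19c_1^3-80c_1c_2\equiv\beta_1\beta_2.
\end{gather*}
This proves the first equality. The second follows because $6(c_1^2+4c_2)\equiv24\beta_2$ and
$c_1^3+28c_3\equiv28\beta_3$. For the last claim, note that $\gcd(9,28)=1$ and $\gcd(24,28)=4$.
\end{proof}

\section{Quartics with automorphisms}\label{sec.automorphisms}

The goal of this Section is the following statement.

\begin{propos}\label{propos.complete}
Let $r\in I$ be homogeneous of degree $n>0$.
\begin{enumerate}
\item If $3\nmid n$, then $r\in J_0$. If $3\mid n$, then $r$ is congruent modulo $J_0$ to an integer
multiple of $4\beta_3^{n/3}$.
\item If $\Char k\neq7$, then $r\in J_0$.
\end{enumerate}
\end{propos}

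\subsection{Three quartics}
We work over $\ov k$, with the forms
\[
F:=x^4+y^4+z^4,\qquad N:=x^3z+xy^3+z^4,\qquad K:=x^3z+xy^3+yz^3.
\]
Since $\Char k\neq2,3$, the form $F$ is smooth, and so is $N$, whose derivatives are $3x^2z+y^3$,
$3xy^2$ and $x^3+4z^3$. The derivatives of $K$ vanish when
\begin{equation}\label{eq.klein}
y^3=-3x^2z,\qquad z^3=-3xy^2,\qquad x^3=-3yz^2.
\end{equation}
If one coordinate of a solution is zero, then all three are. Multiplying the equations gives
$28(xyz)^3=0$. So $K$ is smooth if $\Char k\neq7$.

By \eqref{eq.action}, a matrix $A$ fixes $f$ exactly when $f\circ A=\det(A)f$. The matrix
$\diag(\tau,\tau^2,\tau^4)$ has determinant $\tau^7$, and composing with it multiplies the monomials
$x^3z$, $xy^3$, $z^4$, $yz^3$ by $\tau^7$, $\tau^7$, $\tau^{16}$, $\tau^{14}$. In this one-parameter
subgroup, therefore, $\mu_9$ fixes $N$ and $\mu_7$ fixes $K$. On both groups $(c_1,c_2,c_3)$ restricts
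to $(7t,14t^2,8t^3)$, and so $(\beta_1,\beta_2,\beta_3)$ restricts to $(7t,63t^2,351t^3)$.

The form $F$ is fixed by the following three subgroups of $\mathrm{SL}_3$:
\begin{itemize}
\item the group $\mu_4^2$ of the matrices $\diag(\sigma,\tau,\sigma^{-1}\tau^{-1})$ with
$\sigma^4=\tau^4=1$;
\item the group of order $3$ generated by $(x,y,z)\mapsto(y,z,x)$;
\item the group of order $8$ generated by $(x,y,z)\mapsto(\zeta^2y,x,\zeta^2z)$, where $\zeta$ is a
primitive eighth root of unity. This generator has eigenvalues $\zeta,\zeta^2,\zeta^5$.
\end{itemize}
On these three groups $c_1=0$, so $\beta_i=c_i$. We obtain the following table of restrictions.
\begin{equation}\label{eq.table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|ccc}
\text{group}&\text{form}&\text{weights on }E&\beta_1&\beta_2&\beta_3\\ \hline
\mu_9 & N & t,\ 2t,\ 4t & 7t & 0 & 0\\
\mu_4^2 & F & s,\ t,\ -s-t & 0 & -(s^2+st+t^2) & -st(s+t)\\
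\mu_3 & F & 0,\ t,\ -t & 0 & -t^2 & 0\\
\mu_8 & F & t,\ 2t,\ 5t & 0 & t^2 & 2t^3\\
\mu_7 & K & t,\ 2t,\ 4t & 0 & 0 & t^3
\end{array}
\end{equation}

\subsection{There are no other relations}

\begin{proof}[Proof of Proposition \ref{propos.complete}]
By Lemma \ref{lemma.test}, the element $r$ restricts to zero on the first four groups of
\eqref{eq.table}, and also on the fifth if $\Char k\neq7$. As $J_0\subset I$, we are free to delete
from $r$ any term that lies in $J_0$. By Lemma \ref{lemma.monomial} we may thus assume that
\[
r=m\beta_1^n+\sum_{2i+3j=n}m_{j}\,\beta_2^i\beta_3^j,\qquad m,m_j\in\ZZ.
\]

On $\mu_9$ we get $7^nm\,t^n=0$. Hence $9\mid m$, and we delete the first term.

On $\mu_4^2$ the monomial $\beta_2^i\beta_3^j$ becomes $\pm s^{n-j}t^j$ plus terms of higher degree in
$t$. For distinct values of $j$ these polynomials are linearly independent over $\ZZ/4$, so $4\mid m_j$
for all $j$. Since $4\beta_2\beta_3\in J_0$, we are left with
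\[
r=4m'\beta_2^{n/2}+4m''\beta_3^{n/3},
\]
where a term is absent if its exponent is not an integer.

The class $4\beta_3$ restricts to zero on $\mu_3$ and on $\mu_8$. These two groups therefore give
$3\mid4m'$ and $8\mid4m'$. So the first term is a multiple of $24\beta_2$, and we delete it. This
proves (1).

If $\Char k\neq7$, the group $\mu_7$ gives $7\mid m''$. Then $r$ is a multiple of $28\beta_3$, which
proves (2).
\end{proof}

\section{Quartics in characteristic seven}\label{sec.seven}

In this Section $\Char k=7$. By Proposition \ref{propos.complete}, it remains to decide which of the
classes $4\beta_3^j$ lie in $I$. We show that this happens exactly for $j\geq2$.

The form $K$ is now singular, as $(1:4:2)$ solves \eqref{eq.klein}; on the Klein quartic in this
characteristic see \cite{Elk}. It is still fixed by the group scheme $\mu_7$, and by the last row of
\eqref{eq.table} the restriction
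\[
\kappa\colon\ZZ[c_1,c_2,c_3]\longrightarrow A^*_{\mu_7}=\ZZ[t]/(7t)
\]
satisfies $\kappa(J_0)=0$ and $\kappa(\beta_3)=t^3$. In particular $4\beta_3^j\notin J_0$ for all $j\geq 1$.

\subsection{The orbit of the Klein form}
As in \cite[Section 3]{FR}, we restrict the class of an orbit to a group that fixes one of its points.

\begin{propos}\label{propos.degree6}
The class $4\beta_3^2$ lies in $I$.
\end{propos}

\begin{proof}
Let $O\subset\Delta$ be the $\GL_3$-orbit of $K$. It is a smooth locally closed subvariety of $W_4$, of
dimension at most $9$. Its tangent space $T_KO\subset W_4$ is a representation of $\mu_7$, hence a sum
of characters.

The subspace $W_4^{\mu_7}$ is spanned by the quartic monomials $x^iy^jz^l$ with $7\mid i+2j+4l$, which
are the three monomials of $K$. The matrix $\diag(\tau_1,\tau_2,\tau_3)$ acts on them by the characters
$\tau_2\tau_1^{-2}$, $\tau_3\tau_2^{-2}$, $\tau_1\tau_3^{-2}$. These are independent over $\ZZ$, since
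the matrix of exponents has determinant $-7$. Hence $O$ contains an open neighborhood of $K$ in
$W_4^{\mu_7}$, and so $T_KO\supset W_4^{\mu_7}$.

The elementary matrices give six more nonzero tangent vectors, namely $yK_x$, $zK_x$, $xK_y$, $zK_y$,
$xK_z$, $yK_z$, where subscripts denote derivatives. Their weights are the differences of $1,2,4$, that
is, the six nonzero residues modulo $7$. Thus $\dim O=9$, and the normal space $W_4/T_KO$ is a sum of six
\emph{nontrivial} characters.

Let $r:=[\ov O]\in A^6_{\GL_3}(W_4)=A^6_{\GL_3}$. It lies in $I$, because $\ov O\subset\Delta$. By the
self-intersection formula, applied in the complement of $\ov O\smallsetminus O$, the restriction of $r$
to $[O/\GL_3]$ is the top Chern class of the normal bundle. Pulling back along the morphism
$B\mu_7\to[O/\GL_3]$ given by $K$, we find
\[
\kappa(r)=c_6(W_4/T_KO)\neq0.
\]
By Proposition \ref{propos.complete} we have $r\equiv4m\beta_3^2$ modulo $J_0$ for some integer $m$, and
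$\kappa(r)\neq0$ forces $7\nmid m$. So $I$ contains both $4m\beta_3^2$ and $28\beta_3^2$, hence it contains
$4\beta_3^2$.
\end{proof}

\subsection{Relations of degree three}
Here we assume that $k=\ov k$. For a form $f$ over an extension of $k$, let $\Sigma_f\subset\PP^2$ be the
subscheme defined by its three derivatives.

\begin{lemma}\label{lemma.point}
There is a closed invariant subset $D\subset W_4$ of codimension at least $4$ with the following property.
For every field $k'\supset k$ and every $f\in(\Delta\smallsetminus D)(k')$, the scheme $\Sigma_f$ has a
closed point whose degree over $k'$ is prime to $7$.
\end{lemma}

\begin{proof}
Consider the pairs $(f,p)\in W_4\times\PP^2$ such that $\Ocal_{\Sigma_f,p}$ has length at least $5$,
possibly infinite. It is equivalent to ask that $\Ocal_{\Sigma_f,p}/\mathfrak m_p^5$ has length at least $5$,
so these pairs form a closed set by semicontinuity. Let $D$ be its image in $W_4$. To prove that
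$\dim D\leq11$, it suffices to show that the forms paired with $p=(0:0:1)$ depend on at most $9$ parameters.

For $f$ singular at $p$, write $g:=f(x,y,1)=g_2+g_3+g_4$, with $g_i$ homogeneous of degree $i$. The pair
$(g_3,g_4)$ depends on $9$ parameters, and by Euler's formula the ideal of $\Sigma_f$ near $p$ is
$(g,g_x,g_y)$. If the quadratic form $g_2$ has rank $2$, the length is $1$. The case $g_2=0$ contributes $9$
parameters. The forms $g_2$ of rank $1$ depend on $2$ parameters. Fix one of them, choose coordinates so that
$g_2=y^2$, and let $a_{ij}$ be the coefficient of $x^iy^j$ in $g$. The curve $g_y=0$ is smooth at $p$, with
local parameter $x$, and along it we have
\[
y\equiv-\tfrac12a_{21}x^2\pmod{x^3},\qquad
g\equiv a_{30}x^3+\bigl(a_{40}-\tfrac14a_{21}^2\bigr)x^4\pmod{x^5}.
\]
So the length is at most $4$ unless $a_{30}=a_{40}-\frac14a_{21}^2=0$, and this case contributes $2+7=9$
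parameters.

Now let $f\in(\Delta\smallsetminus D)(k')$. Then $\Sigma_f$ is finite and nonempty. Over $\ov{k'}$, a general
linear combination of the derivatives defines a cubic that meets the quartic properly, with multiplicity at
least $2$ at each singular point. By B\'ezout's theorem $\Sigma_f$ has at most $6$ geometric points, and it has
length at most $4$ at each of them. Hence any closed point of $\Sigma_f$ has separable degree at most $6$ and
inseparable degree at most $4$.
\end{proof}

\begin{propos}\label{propos.degree3}
Every element of $I$ of degree $3$ lies in $J_0$.
\end{propos}

\begin{proof}
Since relations persist over $\ov k$, the assumption $k=\ov k$ is harmless. By the definition of equivariant
Chow groups, in codimension at most $3$ we may replace $B\GL_3$ by the Grassmannian $X$ of $3$-dimensional
subspaces of a large vector space, with tautological bundle $E$. Take $L=\det E$, let $V$ be the total space of
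$\Sym^4E^\vee\otimes L$, and let $D_X\subset\Delta_X\subset V$ be the closed subsets induced by $D$ and $\Delta$.
The degree $3$ part of $I$ is generated by the classes of the integral subvarieties $Y\subset\Delta_X$ that have
codimension $3$ in $V$.

Taking derivatives defines a map $V\times_X\PP(E)\to\Fcal$ of vector bundles over $\PP(E)$. It is surjective: at
$(0:0:1)$, consider the forms $xz^3$, $yz^3$, $z^4$. Its kernel $\wt\Delta$ is therefore a subbundle, with class
$c_3(\Fcal)$. If $\pi\colon V\times_X\PP(E)\to V$ is the projection, then the fiber of $\pi|_{\wt\Delta}$ over
$f$ is $\Sigma_f$.

The generic point of $Y$ lies outside $D_X$. Taking the closure of the point provided by Lemma
\ref{lemma.point}, we get a subvariety $\wt Y\subset\wt\Delta$ with $\pi_*[\wt Y]=d\,[Y]$ and $7\nmid d$. As
$\wt\Delta$ is a vector bundle over $\PP(E)$, the class of $\wt Y$ in $\wt\Delta$ is the pullback of some
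$\gamma\in A^2(\PP(E))$. By \eqref{eq.alpha} and the projection formula,
\[
d\,[Y]=\pi_*\bigl(\gamma\cdot c_3(\Fcal)\bigr)=\sum_{i=1}^3\alpha_i\,\pi_*(\gamma\,\xi^{3-i})\in J_0.
\]
Hence $\kappa([Y])=0$. Thus $\kappa(r)=0$ for every $r\in I$ of degree $3$. By Proposition \ref{propos.complete}
we have $r\equiv4m\beta_3$ modulo $J_0$. It follows that $7\mid m$, and so $r\in J_0$.
\end{proof}

\begin{rmk}
The following example shows why the relation of degree $6$ escapes the method of \cite{DFV}. Over the rational
function field $k(v)$, the geometrically irreducible quartic $x^3z+xy^3+v\,yz^3=0$ has a single geometric
singular point, namely $(1:y:2y^3)$ with $vy^7=4$. Its field of definition is purely inseparable of degree $7$.
So no nonempty subscheme of length at most $3$ supported at this point is defined over $k(v)$, whereas in
\cite{DFV} cycles of irreducible quartics are lifted by marking such a subscheme.
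\end{rmk}

\section{The integral Chow rings of $\Mcal_3\smallsetminus\Hcal_3$ and $\Xcal_4$}\label{sec.final}

We know that $J_0\subset I$. If $\Char k\neq7$, Proposition \ref{propos.complete}(2) gives the opposite
inclusion. If $\Char k=7$, Propositions \ref{propos.complete}(1) and \ref{propos.degree3} give
$I\subset J_0+(4\beta_3^2)$, and Proposition \ref{propos.degree6} gives equality. We have thus determined the
ideal of relations of $\Ycal$.

\begin{theorem}\label{thm.ideal}
If $\Char k\neq2,3,7$, then $I=J_0$. If $\Char k=7$, then $I=J_0+(4\beta_3^2)\neq J_0$.
\end{theorem}

\begin{proof}[Proof of Main Theorem \ref{mt1}]
By Proposition \ref{propos.canonical} we have $A^*(\Mcal_3\smallsetminus\Hcal_3)=\ZZ[c_1,c_2,c_3]/I$, with
$\lambda_i=(-1)^ic_i$. Replacing each $c_i$ by $(-1)^ic_i$ changes a homogeneous polynomial at most by a sign.
The result now follows from Theorem \ref{thm.ideal} and Lemma \ref{lemma.monomial}.
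\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
Let $M$ be the universal line bundle on $B\Gm$ and let $u=c_1(M)$. The automorphism $\phi$ of Lemma
\ref{lemma.product} induces a ring isomorphism
\[
\phi^*\colon\ZZ[c_1,c_2,c_3,h]\longrightarrow\ZZ[c_1,c_2,c_3,u],\qquad
c_i\mapsto c_i(E\otimes M),\quad h\mapsto c_1+4u.
\]
By the same Lemma, $\phi^*$ carries the ideal of relations of $\Xcal_4$ onto that of $\Ycal\times B\Gm$, which is
generated by $I$. By Lemma \ref{lemma.twist}, it carries $(\alpha_1,\alpha_2,\alpha_3,\delta)$ onto the ideal
generated by $J_0$. Finally, $\phi^*(h-c_1)=u$, and the formula defining $\theta$ expresses $c_1^3+c_3$ of the
twist of $E$ by a line bundle with first Chern class $-(h-c_1)$; hence $\phi^*\theta=\beta_3$. Both cases now
follow from Theorem \ref{thm.ideal}.
\end{proof}

\end{document}
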